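\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{times}

\def\de{{\partial}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Spin-up and enhanced dissipation in rotating containers]
{Spin-up, enhanced dissipation, and slow inertial oscillations in rotating containers}
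\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Stokes--Coriolis semigroup in a bounded three-dimensional container with no-slip walls, as the Ekman number $\nu$ tends to zero. Greenspan's formal theory predicts that the fluid returns to rigid rotation in a time of order $\nu^{-1/2}$, whatever the shape of the container. We prove this for every bounded Lipschitz domain and every initial datum of finite energy. We also show that the prediction is not uniform in the datum: in every smooth container, the time needed to halve the norm of all solutions is at least of order $\nu^{-3/5}$. This time is at most of order $\nu^{-3/4}$ in every Lipschitz container and at most of order $\nu^{-2/3}$ in every convex one, and the last bound is attained by the circular cylinder. The upper bounds come from a hypocoercive cross term that vanishes near the wall and a spectral gap inequality at the inertial frequency. They use no boundary layer expansion.
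\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\RR^3$ be a bounded Lipschitz domain and $\nu\in(0,1]$. We think of $\Omega$ as a closed container, full of fluid and in steady rotation about the vertical axis, and of $\nu$ as the Ekman number. Small departures from rigid rotation solve the Stokes--Coriolis system
\begin{equation}\label{eq:SC}
\begin{cases}
\de_t u+e_3\times u+\nabla p=\nu\Delta u,\qquad \dv u=0, &x\in\Omega,\ t>0,\\
u=0, &x\in\de\Omega,\ t>0,\\
u(0,x)=u_{in}(x), &x\in\Omega.
\end{cases}
\end{equation}
Let $\cH$ and $\cV$ be the closures in $L^2$ and in $H^1$ of the smooth divergence-free fields with compact support in $\Omega$. We write $S_\nu(t):\cH\to\cH$ for the solution operator of \eqref{eq:SC}, and $\|\cdot\|$ for the $L^2$ norm and the associated operator norm. The Coriolis force does no work, so the energy identity
\begin{equation}\label{eq:energy}
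\|u(t)\|^2+2\nu\int_0^t\|\nabla u(s)\|^2\,\d s=\|u_{in}\|^2
\end{equation}
does not see the rotation and gives decay only on the time-scale $\nu^{-1}$.

Greenspan and Howard \cite{GH} found that a fluid adjusts to a change in the angular velocity of its container in the much shorter \emph{spin-up time} $\nu^{-1/2}$. Greenspan \cite{G65,G68} then argued that this time governs the return to rigid rotation from an arbitrary initial state, in a container of arbitrary shape. His argument is formal: it expands the solution in inviscid modes and corrects each mode by a boundary layer. As far as we know, the prediction has not been proved for general containers. Our first result establishes it.

\begin{theorem}[Spin-up]\label{thm:spinup}
Let $\Omega$ be a bounded Lipschitz domain. There is a constant $C$, depending only on $\Omega$, such that for all $\nu\in(0,1]$ and $u_{in}\in\cH\cap H^1(\Omega)$,
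\begin{equation}\label{eq:spinup}
\|S_\nu(t)u_{in}\|\le\frac{C}{(1+\nu^{1/2}t)^{1/4}}\,\|u_{in}\|_{H^1},\qquad\forall t\ge0.
\end{equation}
Consequently, for every $u_{in}\in\cH$,
\begin{equation}\label{eq:spinup2}
\lim_{T\to\infty}\ \sup_{0<\nu\le1}\|S_\nu(T\nu^{-1/2})u_{in}\|=0.
\end{equation}
\end{theorem}

\begin{remark}[The container must be closed]
In the horizontally periodic layer $\mathbb T^2\times(0,1)$, the inertial oscillation $\e^{-it-\pi^2\nu t}\sin(\pi x_3)(1,-i,0)$ solves \eqref{eq:SC} and violates \eqref{eq:spinup2}. The datum in \eqref{eq:spinup} is not required to satisfy the no-slip condition, so the classical choice $u_{in}=e_3\times x$ in an axisymmetric container is included.
\end{remark}

The scaling has a simple origin. A velocity of order one that drops to zero across an Ekman layer of thickness $\nu^{1/2}$ loses energy at the rate $\nu^{1/2}$. The difficulty is to show that every motion pays this price, and the expansion in modes is of little help. The inviscid problem has continuous spectrum already in two-dimensional models \cite{DWZ}. In a spherical shell, the computed modes collapse onto thin internal layers \cite{RGV}. The Ekman layer itself becomes singular at edges and at critical latitudes.

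The rigorous theory of Ekman layers has therefore been developed in special geometries: between two plates \cite{GM,Mas,CDGG}, in vertical cylinders \cite{BDG}, and over certain topographies \cite{CFG}. Those works treat the nonlinear equations and identify the limit dynamics, neither of which we attempt. They rely on explicit boundary layer expansions. A second line of work studies the effect of small viscosity near frequencies at which the rays converge to an attractor, on manifolds without boundary \cite{GZ,FW} and for internal waves in planar domains \cite{JW}. Theorem \ref{thm:spinup} involves all frequencies at once, in three dimensions, with no hypothesis on the rays.

We next ask for decay that is uniform in the datum, which is the usual meaning of enhanced dissipation \cite{CKRZ,BCZ}. Recall that $\Omega$ is \emph{star-shaped with respect to a ball} $B\subset\Omega$ if it contains every segment joining a point of $B$ to a point of $\Omega$. Every convex domain has this property.

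\begin{theorem}[Enhanced dissipation]\label{thm:uniform}
Let $\Omega$ be a bounded Lipschitz domain. There is $c>0$, depending only on $\Omega$, such that for all $\nu\in(0,1]$,
\begin{equation}\label{eq:34}
\|S_\nu(t)\|\le\e^{\pi/2-c\nu^{3/4}t},\qquad\forall t\ge0.
\end{equation}
If $\Omega$ is star-shaped with respect to a ball, then
\begin{equation}\label{eq:23}
\|S_\nu(t)\|\le\e^{\pi/2-c\nu^{2/3}t},\qquad\forall t\ge0.
\end{equation}
\end{theorem}

The proofs take their strategy from the work of Bedrossian and Coti Zelati \cite{BCZ} on passive scalars in shear flows, which builds on \cite{Villani,GGN,BW}. There, the energy is augmented by a cross term whose commutator with the transport is coercive except at the critical points of the shear. A spectral gap inequality restores coercivity at those points. In a channel, the weights are made to vanish on the wall, which then affects the rate like a nondegenerate critical point.

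Each step has a counterpart for \eqref{eq:SC}. The dispersion relation $\pm\xi_3/|\xi|$ plays the role of the shear profile, and its critical values are the inertial frequencies $\pm1$. The cross term is obtained by testing the equation against $\curl(x_3u)$, a multiplier of Rellich--Morawetz type, and it is coercive except at these two frequencies. The spectral gap inequality comes from incompressibility. The weight is cut off at distance $\nu^{1/2}$ from the wall, and this cut-off produces the spin-up time. We work at fixed time-frequency rather than with a Lyapunov functional. For \eqref{eq:23} we use a second cross term, a difference quotient taken in an inward direction, in the spirit of \cite{Savare}.

\subsection{Slowly decaying solutions and anomalous time-scales}
The exponents in Theorem \ref{thm:uniform} are larger than $1/2$, and this cannot be avoided. Define the dissipation time
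\[
\tau_\nu=\inf\{t\ge0:\ \|S_\nu(t)\|\le1/2\}.
\]

\begin{theorem}[Lower bounds]\label{thm:lower}
The following hold for all sufficiently small $\nu$, with $c>0$ depending only on $\Omega$.
\begin{enumerate}
\item If $\Omega$ is invariant under rotations about the $x_3$-axis and $u_{in}=e_3\times x$, then $\|S_\nu(t)u_{in}\|\ge\frac12\|u_{in}\|$ for $t\le c\nu^{-1/2}$.
\item If $\de\Omega$ is of class $C^\infty$, then $\tau_\nu\ge c\nu^{-3/5}$.
\item If $\Omega=D\times(0,a)$, where $D$ is a bounded planar domain of class $C^\infty$, then $\tau_\nu\ge c\nu^{-2/3}$.
\end{enumerate}
\end{theorem}

Part (1) shows that the time-scale in Theorem \ref{thm:spinup} is optimal. By part (2), there is no smooth container in which \eqref{eq:spinup2} is uniform over the unit ball of $\cH$. Part (3) and \eqref{eq:23} give
\[
c\,\nu^{-2/3}\le\tau_\nu\le C\nu^{-2/3}
\]
for every cylinder with a smooth convex base, and in particular for the circular one.

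The exponents can be guessed as follows. A wave with horizontal wavenumber of order one and vertical wavenumber $k\gg1$ has frequency $1-O(k^{-2})$. It barely slips along the side walls, travels vertically with speed $k^{-3}$, and is damped in the interior at the rate $\nu k^2$. The two quantities balance at $k=\nu^{-1/5}$, which gives the time $\nu^{-3/5}$. On a flat lid, the Ekman layer of such a wave is nearly resonant and thickens to $k\nu^{1/2}$, so it damps the wave only at the rate $\nu^{1/2}/k$. Balancing this with $\nu k^2$ gives $k=\nu^{-1/6}$ and the time $\nu^{-2/3}$. These physical effects are known: see \cite{YBJ} for near-inertial waves, \cite{DSR} for resonant Ekman layers, and \cite{KB} for the damping of individual modes of a cylinder.

\begin{remark}[What is not decided]
For a smooth convex container such as a ball, our results place the exponent of $\tau_\nu$ between $3/5$ and $2/3$ but do not determine it. We do not know whether $3/4$ is optimal among Lipschitz domains, and we make no claim of optimality for the power $1/4$ in \eqref{eq:spinup}.
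\end{remark}

\subsection{Outline of the article}
Section \ref{sec:aug} introduces the cross term and the spectral gap inequality, and derives from them a resolvent estimate in an arbitrary Lipschitz domain. Section \ref{sec:semi} converts this estimate into Theorem \ref{thm:spinup} and \eqref{eq:34}. The improved rate \eqref{eq:23} is proved in Section \ref{sec:star}, and the lower bounds in Section \ref{sec:lower}.

\section{Augmented energy estimates}\label{sec:aug}
From now on vector fields are complex valued, which does not change the norm of the real operator $S_\nu(t)$. Elements of $\cH$ and $H^1_0(\Omega)$ are extended by zero. The product $\ip{\cdot}{\cdot}$ is linear in its first argument, and the constants in $\lesssim$ depend only on $\Omega$. We use three standard facts about bounded Lipschitz domains: $\cV$ is the space of divergence-free fields in $H^1_0$; $\cH$ is orthogonal to $\nabla H^1(\Omega)$; and Hardy's inequality
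\begin{equation}\label{eq:hardy}
\|v/d\|\lesssim\|\nabla v\|,\qquad d(x)=\dist(x,\RR^3\setminus\Omega),
\end{equation}
holds for $v\in H^1_0(\Omega)$.

We have $S_\nu(t)=\e^{-tL_\nu}$, where $L_\nu$ is the m-accretive operator on $\cH$ associated with the form $\nu\ip{\nabla u}{\nabla w}+\ip{e_3\times u}{w}$ on $\cV$. By Poincar\'e's inequality, $S_\nu(t)$ decays exponentially for each fixed $\nu$, so the imaginary axis lies in the resolvent set. The goal of this section is the following estimate.

\begin{theorem}\label{thm:res}
For all $\nu\in(0,1]$, $\omega\in\RR$ and $u\in D(L_\nu)$,
\begin{equation}\label{eq:res}
\|(L_\nu-i\omega)u\|\gtrsim\max\Big\{\nu^{1/2}\big|1-|\omega|\big|,\ \nu^{3/4}\Big\}\|u\|.
\end{equation}
\end{theorem}

\subsection{The energy identities}\label{sub:energy}
Since $L_\nu$ commutes with complex conjugation, we may assume $\omega\ge0$. In this section and in Section \ref{sec:star}, we fix $u\in D(L_\nu)$ with $\|u\|=1$ and set
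\[
f=(L_\nu-i\omega)u,\qquad\lambda=\|f\|,\qquad\kappa=\|\nabla u\|,\qquad\eps=\sqrt{\max\{1-\omega,0\}}.
\]
In terms of the Hermitian matrix $Mv=\omega v+i\,e_3\times v$, the equation for $u$ reads
\begin{equation}\label{eq:weak}
\nu\ip{\nabla u}{\nabla w}-i\ip{Mu}{w}=\ip fw,\qquad\forall w\in\cV.
\end{equation}
The matrix $M$ is diagonal in the orthonormal components $(v_+,v_-,v_3)$, where $v_\pm=(v_1\pm iv_2)/\sqrt2$:
\[
(Mv)_+=(\omega-1)v_+,\qquad(Mv)_-=(\omega+1)v_-,\qquad(Mv)_3=\omega v_3.
\]
With $\de_\pm=(\de_1\pm i\de_2)/\sqrt2$ and $\Delta_h=\de_1^2+\de_2^2$, we have
\[
(\nabla P)_\pm=\de_\pm P,\qquad\dv v=\de_-v_++\de_+v_-+\de_3v_3,\qquad\de_+\de_-=\tfrac12\Delta_h.
\]
Define
\begin{equation}\label{eq:h}
h(v)=\ip{Mv}{v}=(\omega-1)\|v_+\|^2+(\omega+1)\|v_-\|^2+\omega\|v_3\|^2,\qquad N(v)^2=\|v_-\|^2+\|v_3\|^2.
\end{equation}
In particular,
\begin{equation}\label{eq:hlow}
h(v)\ge\tfrac12N(v)^2-\eps^2\|v_+\|^2\qquad\text{if }\omega\ge\tfrac12.
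\end{equation}
Taking $w=u$ in \eqref{eq:weak} and separating real and imaginary parts, and recalling Poincar\'e's inequality, we get
\begin{equation}\label{eq:basic}
\nu\kappa^2\le\lambda,\qquad|h(u)|\le\lambda,\qquad\kappa\gtrsim1.
\end{equation}

\subsection{Cut-offs near the wall}
Fix a smooth function $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For $\delta\in(0,1]$, let $\chi_\delta=\chi(d/\delta)$, and let $J_\delta$ be the convolution with a standard even mollifier supported in $\{|x|\le\delta\}$. For $g\in H^1(\RR^3)$,
\begin{equation}\label{eq:moll}
\|g-J_\delta g\|\lesssim\delta\|\nabla g\|,\qquad\|\nabla J_\delta g\|+\delta\|\nabla^2J_\delta g\|\lesssim\|\nabla g\|.
\end{equation}
The next lemma lets us test the vorticity equation without any control of second derivatives of $u$.

\begin{lemma}\label{lem:test}
If $g\in H^1(\RR^3;\CC^3)$ vanishes on $\{d\le2\delta\}$, then
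\[
|\ip{\curl(Mu)}{J_\delta g}|\lesssim\Big(\frac{\nu\kappa}{\delta}+\lambda\Big)\|\nabla g\|.
\]
\end{lemma}

\begin{proof}
The field $w=\curl J_\delta g$ is smooth, divergence-free and compactly supported in $\Omega$, and the left-hand side equals $|\ip{Mu}{w}|$. By \eqref{eq:weak}, this is at most $\nu\kappa\|\nabla w\|+\lambda\|w\|$. Now apply \eqref{eq:moll}.
\end{proof}

\subsection{The cross term}
For a complex vector $v$, let $j(v)=i\,v\times\bar v$. This is a real vector satisfying
\[
|j(v)|\le|v|^2,\qquad j_3(v)=|v_-|^2-|v_+|^2.
\]
Since $\dv j(v)=-2\,\Im(\curl v\cdot\bar v)$, for compactly supported $v\in H^1(\RR^3)$ and real Lipschitz $\varphi$ we have
\begin{equation}\label{eq:helicity}
2\,\Im\ip{\curl v}{\varphi v}=\int\nabla\varphi\cdot j(v)\,\d x.
\end{equation}

\begin{proposition}\label{prop:cross}
For every $\omega\ge0$ we have $\lambda\gtrsim\nu^{1/2}|1-\omega|$.
\end{proposition}

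\begin{proof}
If $\omega\ge1$, then $\lambda\ge h(u)\ge\omega-1$. We may therefore assume $\omega<1$, and also $\lambda\le1$. As $u$ is divergence-free, $\curl(Mu)=\omega\curl u-i\de_3u$. Applying \eqref{eq:helicity} with $\varphi=x_3$ and using $2\,\Re\ip{\de_3u}{x_3u}=-\|u\|^2$, we obtain
\begin{equation}\label{eq:comm}
2\,\Im\ip{\curl(Mu)}{x_3u}=(1-\omega)\|u_+\|^2+(1+\omega)\|u_-\|^2+\|u_3\|^2\ge1-\omega.
\end{equation}
Let $g=x_3\chi_\delta u$. By \eqref{eq:hardy} and \eqref{eq:moll},
\[
\|\nabla g\|\lesssim\kappa,\qquad\|x_3u-J_\delta g\|\le\|x_3(1-\chi_\delta)u\|+\|g-J_\delta g\|\lesssim\delta\kappa.
\]
Since $\|\curl(Mu)\|\lesssim\kappa$, replacing $x_3u$ by $J_\delta g$ in \eqref{eq:comm} produces an error $O(\delta\kappa^2)$. Lemma \ref{lem:test} then gives
\[
1-\omega\lesssim\Big(\delta+\frac\nu\delta\Big)\kappa^2+\lambda\kappa.
\]
We choose $\delta=\nu^{1/2}$ and use $\kappa^2\le\lambda/\nu$ to conclude that $1-\omega\lesssim\nu^{-1/2}(\lambda+\lambda^{3/2})\lesssim\nu^{-1/2}\lambda$.
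\end{proof}

\subsection{Spectral gap estimates}
At $\omega=1$, the commutator \eqref{eq:comm} controls $N(u)$ but not $u_+$. The missing component is recovered from incompressibility and the boundedness of $\Omega$.

\begin{proposition}\label{prop:gap}
For all $v\in\cH$ and $g\in H^1(\Omega;\CC^3)$,
\begin{equation}\label{eq:dualgap}
|\ip vg|\lesssim N(v)\|g\|_{H^1}.
\end{equation}
In particular, for all $v\in\cV$,
\begin{equation}\label{eq:gap}
\|v\|^2\lesssim N(v)\|\nabla v\|.
\end{equation}
\end{proposition}

Equivalently, \eqref{eq:gap} says that $\sigma^{1/2}\|v\|^2\lesssim\sigma\|\nabla v\|^2+N(v)^2$ for all $\sigma>0$. This is the form taken by the spectral gap inequality of \cite{BCZ} at a nondegenerate critical point.

\begin{proof}
Extend $g_+$ to a function on $\RR^3$, supported in a fixed ball, with $H^1$ norm $\lesssim\|g\|_{H^1(\Omega)}$. For each $x_3$, let $\theta(\cdot,x_3)$ be the convolution of $g_+(\cdot,x_3)$ with $(\sqrt2\,\pi(x_1+ix_2))^{-1}$, the fundamental solution of $\de_+$ in the plane. Then $\de_+\theta=g_+$. The map $g_+\mapsto\de_-\theta$ is a Fourier multiplier of modulus one, so $\|\de_-\theta\|\le\|g_+\|_{L^2(\RR^3)}$. The kernel is locally integrable, so Young's inequality gives
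\[
\|\theta\|_{L^2(\Omega)}+\|\de_3\theta\|_{L^2(\Omega)}\lesssim\|g\|_{H^1}.
\]
Thus $\theta\in H^1(\Omega)$, and $v$ is orthogonal to $\nabla\theta$. Hence
\[
\ip vg=\ip v{g-\nabla\theta}=\ip{v_-}{g_--\de_-\theta}+\ip{v_3}{g_3-\de_3\theta},
\]
which proves \eqref{eq:dualgap}. The choice $g=v$ gives \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
Proposition \ref{prop:cross} gives the first bound in \eqref{eq:res}, and it also gives the second when $\omega\le1/2$. Let $\omega\ge1/2$. By \eqref{eq:hlow} and \eqref{eq:basic}, $N(u)^2\lesssim\lambda+\eps^2$. By \eqref{eq:gap}, $1\lesssim N(u)^2\kappa^2$. Since $\kappa^2\le\lambda/\nu$, we arrive at
\begin{equation}\label{eq:nearinertial}
\nu\lesssim\lambda(\lambda+\eps^2),\qquad\omega\ge\tfrac12.
\end{equation}
Proposition \ref{prop:cross} shows that $\eps^2\lesssim\nu^{-1/2}\lambda$. Therefore $\nu\lesssim\nu^{-1/2}\lambda^2$, that is, $\lambda\gtrsim\nu^{3/4}$.\qed

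\section{Semigroup decay estimates}\label{sec:semi}
Uniform decay follows from the version of the Gearhart--Pr\"uss theorem proved by Wei.

\begin{lemma}[From \cite{Wei}]\label{lem:wei}
Let $L$ be an m-accretive operator on a Hilbert space, and let
\[
\Psi(L)=\inf\{\|(L-i\omega)u\|:\ \omega\in\RR,\ u\in D(L),\ \|u\|=1\}.
\]
Then $\|\e^{-tL}\|\le\e^{\pi/2-t\Psi(L)}$ for all $t\ge0$.
\end{lemma}

Theorem \ref{thm:res} gives $\Psi(L_\nu)\gtrsim\nu^{3/4}$, and \eqref{eq:34} follows. To reach the time-scale $\nu^{-1/2}$, we filter out the frequencies $\pm1$ and show that a regular datum loses little in the process. The use of Plancherel's theorem below is of the kind found in \cite{BT}.

\begin{proof}[Proof of Theorem \ref{thm:spinup}]
Write $L=L_\nu$ and $R(\omega)=(L-i\omega)^{-1}$. For $\gamma>0$, define
\[
F_\pm=(L\mp i)(L\mp i+\gamma)^{-1}=1-\gamma(L\mp i+\gamma)^{-1},\qquad F=F_+F_-.
\]
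By accretivity, $\|(L\mp i+\gamma)^{-1}\|\le1/\gamma$ and $\|F_\pm\|\le2$. All these operators commute with one another and with $S_\nu(t)$.

\emph{Step 1: the filtered solution.} For $\omega\ge0$, Theorem \ref{thm:res} gives
\[
\|R(\omega)F_+\|=\big\|\big(1+i(\omega-1)R(\omega)\big)(L-i+\gamma)^{-1}\big\|\lesssim\gamma^{-1}\nu^{-1/2}.
\]
The same bound holds for $R(\omega)F_-$ when $\omega\le0$. Setting $\beta=\gamma\nu^{1/2}$, we conclude that $\beta\|FR(\omega)\|\lesssim1$ for all real $\omega$. The identity $R(\omega)=(1+\beta R(\omega))(L+\beta-i\omega)^{-1}$ then implies
\[
\|R(\omega)Fu_{in}\|\lesssim\|(L+\beta-i\omega)^{-1}u_{in}\|,\qquad\forall\omega\in\RR.
\]
The two vectors are the Fourier transforms in time of $S_\nu(t)Fu_{in}$ and $\e^{-\beta t}S_\nu(t)u_{in}$, extended by zero to $t<0$. Since $S_\nu$ is a contraction semigroup, Plancherel's theorem yields
\begin{equation}\label{eq:filtered}
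t\|S_\nu(t)Fu_{in}\|^2\le\int_0^\infty\|S_\nu(s)Fu_{in}\|^2\d s\lesssim\int_0^\infty\e^{-2\beta s}\|S_\nu(s)u_{in}\|^2\d s\le\frac{\|u_{in}\|^2}{2\gamma\nu^{1/2}}.
\end{equation}

\emph{Step 2: the remainder.} Let $w=(L-i+\gamma)^{-1}u_{in}$. Testing its equation against $w$ gives
\[
\gamma\|w\|^2+\nu\|\nabla w\|^2-i\big(2\|w_-\|^2+\|w_3\|^2\big)=\ip{u_{in}}{w}.
\]
By \eqref{eq:dualgap},
\[
\gamma\|w\|^2+N(w)^2\le2|\ip{u_{in}}{w}|\lesssim N(w)\|u_{in}\|_{H^1},
\]
so $\gamma\|w\|^2\lesssim\|u_{in}\|_{H^1}^2$. In other words, $\|(1-F_+)u_{in}\|\lesssim\gamma^{1/2}\|u_{in}\|_{H^1}$. By complex conjugation, the same holds for $F_-$. Since $1-F=(1-F_+)+F_+(1-F_-)$,
\begin{equation}\label{eq:remainder}
\|u_{in}-Fu_{in}\|\lesssim\gamma^{1/2}\|u_{in}\|_{H^1}.
\end{equation}

\emph{Step 3: conclusion.} From \eqref{eq:filtered} and \eqref{eq:remainder},
\[
\|S_\nu(t)u_{in}\|\lesssim\big[\gamma^{1/2}+(\gamma\nu^{1/2}t)^{-1/2}\big]\|u_{in}\|_{H^1}.
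\]
The choice $\gamma=(\nu^{1/2}t)^{-1/2}$, together with $\|S_\nu(t)\|\le1$, proves \eqref{eq:spinup}. The limit \eqref{eq:spinup2} follows because $\cV$ is dense in $\cH$.
\end{proof}

\section{The star-shaped case}\label{sec:star}
In this section $\Omega$ is star-shaped with respect to a ball. After a translation, the ball is $\{|x|<\rho\}$, and $\Omega\subset\{|x|<r\}$ for some $r$. We return to the notation of Section \ref{sub:energy}. Near the inertial frequency, Proposition \ref{prop:cross} gives $\lambda\gtrsim\eps^2\nu^{1/2}$, and we now gain one power of $\eps$.

\begin{proposition}\label{prop:star}
There is $\eps_0\in(0,1/2]$, depending only on $\Omega$, such that $\lambda\gtrsim\eps\nu^{1/2}$ whenever $\nu^{1/6}\le\eps\le\eps_0$.
\end{proposition}

Set $K=2(r+4)/\rho$ and require $\eps_0^2\le1/K$. We will decrease $\eps_0$ once more at the end, and no implicit constant depends on it. In the range of the proposition we have $\omega=1-\eps^2\in[1/2,1)$. We work at the scale of the resonant Ekman layer, and define
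\[
s=\frac{\nu^{1/2}}{\eps},\qquad\Sigma=\{x\in\Omega:\ d(x)<4s\},\qquad\cR=\eps\nu^{1/2}\kappa^2+\lambda\kappa.
\]
Note that
\begin{equation}\label{eq:s}
\eps^2s=\frac\nu s=\eps\nu^{1/2},\qquad s\le\eps^2\le\frac1K.
\end{equation}

\subsection{The vertical velocity and the wall}
We compare $u$ with a slightly compressed copy of itself. The error term that this produces at the wall has a favorable sign, except in the component $u_+$, where it carries a factor $\eps^2$.

\begin{lemma}\label{lem:vertical}
We have $\|u_3\|^2+s^{-1}\|Mu\|_{L^2(\Sigma)}^2\lesssim\cR$.
\end{lemma}

\begin{proof}
Let $\Lambda_s=\e^{-Ks}\,{\rm diag}(1,1,\e^{-s})$. For $x\in\Omega$, the ball with center $\e^{-Ks}x$ and radius $(1-\e^{-Ks})\rho$ is contained in $\Omega$. This radius is at least $Ks\rho/2=(r+4)s$, while $|\Lambda_sx-\e^{-Ks}x|\le rs$. Hence $d\ge4s$ on $\Lambda_s\Omega$. It follows that
\[
u^s=(\det\Lambda_s)^{-1/2}\,(u_1,u_2,\e^{-s}u_3)\circ\Lambda_s^{-1}
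\]
vanishes on $\Sigma$. It is also divergence-free, so it belongs to $\cV$. A change of variables in \eqref{eq:h} gives
\[
h(u^s)=h(u)-\omega(1-\e^{-2s})\|u_3\|^2.
\]
Let $v=u-u^s$. Clearly $\|\nabla v\|\lesssim\kappa$. The derivative of $u^s$ with respect to the parameter $s$ has norm $\lesssim\|u\|+\|\nabla u\|\lesssim\kappa$, so $\|v\|\lesssim s\kappa$. Expanding $h(u^s)=h(u-v)$ and then using \eqref{eq:weak} with $w=v$, we find
\[
h(v)+\omega(1-\e^{-2s})\|u_3\|^2=2\,\Re\ip{Mu}{v}\lesssim\nu\kappa^2+\lambda s\kappa.
\]
By \eqref{eq:hlow}, $N(v)^2\le2h(v)+C\eps^2s^2\kappa^2$. Dividing by $s$ and recalling \eqref{eq:s}, we obtain
\[
\|u_3\|^2+s^{-1}N(v)^2\lesssim\Big(\eps^2s+\frac\nu s\Big)\kappa^2+\lambda\kappa\lesssim\cR.
\]
Finally, $u=v$ on $\Sigma$, and therefore
\[
s^{-1}\|Mu\|_{L^2(\Sigma)}^2\lesssim s^{-1}N(v)^2+s^{-1}\eps^4\|v\|^2\lesssim\cR.\qedhere
\]
\end{proof}

\subsection{The counter-rotating component}
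To estimate $u_-$, we use the cross term of Section \ref{sec:aug} with $Mu$ in place of $u$. The error due to the cut-off is then exactly the wall term controlled by Lemma \ref{lem:vertical}.

\begin{lemma}\label{lem:minus}
We have $\|u_-\|^2\lesssim\eps^4+\cR$.
\end{lemma}

\begin{proof}
Let $m=Mu$, $\widetilde m=J_sm$ and $g=x_3\chi_s\widetilde m$. The gradient of $\chi_s$ is $O(1/s)$ and is supported in $E=\{2s\le d\le3s\}$, and $\|\widetilde m\|_{L^2(E)}\le\|m\|_{L^2(\Sigma)}$. By \eqref{eq:hardy},
\[
\|\nabla g\|\lesssim\kappa+s^{-1}\|m\|_{L^2(\Sigma)}\lesssim\kappa.
\]
The operator $J_s$ is self-adjoint and commutes with $\curl$. Thus Lemma \ref{lem:test} and \eqref{eq:s} give
\[
|\ip{\curl\widetilde m}{x_3\chi_s\widetilde m}|=|\ip{\curl m}{J_sg}|\lesssim\frac\nu s\kappa^2+\lambda\kappa=\cR.
\]
On the other hand, by \eqref{eq:helicity},
\[
2\,\Im\ip{\curl\widetilde m}{x_3\chi_s\widetilde m}=\int\chi_s\big(|\widetilde m_-|^2-|\widetilde m_+|^2\big)\d x+\int x_3\nabla\chi_s\cdot j(\widetilde m)\,\d x.
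\]
The last integral is $O(s^{-1}\|m\|^2_{L^2(\Sigma)})$, hence $O(\cR)$ by Lemma \ref{lem:vertical}. Moreover, $\|\widetilde m_+\|\le\|m_+\|\le\eps^2$. We deduce that $\|\chi_s^{1/2}\widetilde m_-\|^2\lesssim\eps^4+\cR$. To finish, observe that
\[
\|u_-\|\le\|m_-\|\le\|\chi_s^{1/2}\widetilde m_-\|+\|m-\widetilde m\|+\|m\|_{L^2(\Sigma)}.
\]
Here $\|m-\widetilde m\|^2\lesssim s^2\kappa^2\le\eps^2s\kappa^2\le\cR$ by \eqref{eq:moll} and \eqref{eq:s}, and $\|m\|^2_{L^2(\Sigma)}\lesssim\cR$ by Lemma \ref{lem:vertical}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:star} and of \eqref{eq:23}}
By \eqref{eq:h} and \eqref{eq:basic}, $\eps^2\|u_+\|^2\le2N(u)^2+\lambda$. Since $\|u\|=1$ and $\lambda\lesssim\lambda\kappa$, the two lemmas give
\[
\eps^2\le3N(u)^2+\lambda\lesssim\eps^4+\cR.
\]
For $\eps_0$ small, the term $\eps^4$ is absorbed by the left-hand side. Using $\kappa^2\le\lambda/\nu$, we get
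\[
\eps^2\lesssim\nu^{-1/2}\lambda\big(\eps+\lambda^{1/2}\big).
\]
If $\lambda\le\eps^2$, this implies $\lambda\gtrsim\eps\nu^{1/2}$. Otherwise $\lambda>\eps^2\ge\eps\nu^{1/2}$. This proves Proposition \ref{prop:star}.

We now check that $\lambda\gtrsim\nu^{2/3}$ for every $\omega\ge0$. If $\eps\ge\eps_0$, Proposition \ref{prop:cross} gives $\lambda\gtrsim\nu^{1/2}$. If $\nu^{1/6}\le\eps\le\eps_0$, Proposition \ref{prop:star} gives $\lambda\gtrsim\nu^{2/3}$. If $\eps\le\min\{\nu^{1/6},\eps_0\}$, then \eqref{eq:nearinertial} gives $\nu\lesssim\lambda^2+\nu^{1/3}\lambda$, and again $\lambda\gtrsim\nu^{2/3}$. Hence $\Psi(L_\nu)\gtrsim\nu^{2/3}$, and Lemma \ref{lem:wei} completes the proof of Theorem \ref{thm:uniform}.\qed

\section{Slowly decaying solutions}\label{sec:lower}
We prove Theorem \ref{thm:lower} by cutting off approximate inviscid modes near the wall, in the manner of Kato \cite{Kato}. The following criterion shows that the exact boundary layer profile is not needed. As before, $M=\omega+i\,e_3\times$.

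\begin{lemma}\label{lem:quasi}
Let $\ell>0$, $\omega\in\RR$ and $v\in\cV$. Suppose that $Mv=\nabla P+g+\widetilde g$, with $P\in H^1(\Omega)$ and $g,\widetilde g\in L^2$, and that
\[
\|v\|\gtrsim1,\qquad\nu\|\nabla v\|^2\lesssim\ell,\qquad\|g\|\lesssim\ell,\qquad\|d\,\widetilde g\|^2\lesssim\nu\ell.
\]
Then $\|S_\nu(t)v\|\ge\frac34\|v\|$ for $t\le c/\ell$, where $c>0$ depends only on $\Omega$ and the implicit constants. In particular, $\tau_\nu\ge c/\ell$.
\end{lemma}

\begin{proof}
Let $u(t)=S_\nu(t)v$. By \eqref{eq:SC} and \eqref{eq:hardy},
\[
\Big|\frac{\d}{\d t}\big(\e^{i\omega t}\ip uv\big)\Big|=\big|-\nu\ip{\nabla u}{\nabla v}+i\ip u{Mv}\big|\lesssim\ell\|u\|+(\nu\ell)^{1/2}\|\nabla u\|.
\]
Integrating in time and using \eqref{eq:energy}, we obtain
\[
\big|\e^{i\omega t}\ip{u(t)}{v}-\|v\|^2\big|\lesssim\big(\ell t+(\ell t)^{1/2}\big)\|v\|.
\]
Since $\|v\|\gtrsim1$, the left-hand side is at most $\frac14\|v\|^2$ when $\ell t$ is small enough.
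\end{proof}

\subsection{Rigid rotation}
Let $\Omega$ be axisymmetric. Take $\omega=0$, $\ell=\delta=\nu^{1/2}$ and $v=\chi_\delta\,e_3\times x$. This field is divergence-free because $d$ is axisymmetric. The set $\{0<d<3\delta\}$ has volume $O(\delta)$, so $\nu\|\nabla v\|^2\lesssim\nu/\delta=\ell$, and $v\to e_3\times x$ in $L^2$ as $\nu\to0$. Moreover,
\[
Mv=-\tfrac i2\nabla(x_1^2+x_2^2)+\widetilde g,\qquad\widetilde g=i(1-\chi_\delta)(x_1,x_2,0),\qquad\|d\,\widetilde g\|^2\lesssim\delta^3=\nu\ell.
\]
Part (1) of Theorem \ref{thm:lower} follows from Lemma \ref{lem:quasi} and the bound $\|S_\nu(t)\|\le1$.

In the two remaining constructions we use horizontal fields $B=(B_1,B_2)$, described by their components $B_\pm$, and the associated divergence-free fields
\[
\cT B=(\de_3B,-\dv_hB),\qquad\dv_hB=\de_-B_++\de_+B_-.
\]

\subsection{Smooth containers}
Set $k=\nu^{-1/5}$, $\ell=k^{-3}$ and $\omega=1-\frac12k^{-2}$, so that $\nu\ell=k^{-8}$.

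By Sard's theorem, there is a closed interval $I$ of regular values of $x_3|_{\de\Omega}$ over which the horizontal slices of $\Omega$ are nonempty. Fix a connected component of $\Omega\cap\{x_3\in I\}$. Its slices form a smooth family of smooth, bounded, connected planar domains. Their first Dirichlet eigenvalue $\mu(x_3)^2$ is simple, so it depends smoothly on $x_3$, and so does the positive normalized eigenfunction. Multiply this eigenfunction by a nonzero bump function of $x_3$ supported in the interior of $I$, and extend it by zero. We obtain a nonzero $\phi\in C^\infty(\overline\Omega)$ with
\[
-\Delta_h\phi=\mu^2\phi,\qquad\phi|_{\de\Omega}=0.
\]
With $\mu>0$ and $E=\exp(ik\int\mu\,\d x_3)$, define
\[
B_+=k^{-1}\phi E,\qquad B_-=\frac{\de_-^2\phi}{2\mu^2k^3}E,\qquad P=\big(k^{-2}P_0+k^{-3}P_1\big)E,
\]
where $P_0=i\mu^{-1}\de_-\phi$ and $P_1=i\mu^{-1}\de_3P_0$. Let $v^0=\cT B$. Then $v^0_+=i\mu\phi E+O(k^{-1})$, and up to errors that are uniformly $O(k^{-3})$,
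\[
(Mv^0)_+\simeq-\frac{i\mu\phi}{2k^2}E\simeq\de_+P,\qquad
(Mv^0)_-\simeq\frac{i\,\de_-^2\phi}{\mu k^2}E\simeq\de_-P,\qquad
(Mv^0)_3\simeq-\frac{\de_-\phi}{k}E\simeq\de_3P.
\]
Thus $g=Mv^0-\nabla P$ satisfies $\|g\|\lesssim\ell$.

Now let $v=\cT(\chi(k^2d)B)\in\cV$ and $\widetilde g=M(v-v^0)$. The fields $v$ and $v^0$ agree outside the strip $\{d\le3k^{-2}\}$. Inside it, $|\phi|\lesssim k^{-2}$, and hence
\[
|B|\lesssim k^{-3},\qquad|\nabla B|\lesssim k^{-1},\qquad|\nabla^2B|\lesssim1.
\]
Consequently $|v|+|v^0|\lesssim k^{-1}$ in the strip, and $|\nabla v|\lesssim k$ throughout $\Omega$. Since the strip has volume $O(k^{-2})$,
\[
\|v\|\gtrsim1,\qquad\nu\|\nabla v\|^2\lesssim k^{-3},\qquad\|d\,\widetilde g\|^2\lesssim k^{-4}k^{-2}k^{-2}=k^{-8}.
\]
Lemma \ref{lem:quasi} gives $\tau_\nu\gtrsim k^3=\nu^{-3/5}$, which is part (2).

\subsection{Cylinders}
Let $\Omega=D\times(0,a)$, and let $\phi$ be a first Dirichlet eigenfunction of $D$, with $-\Delta_h\phi=\mu^2\phi$. Choose an integer multiple $k$ of $\pi/a$ comparable to $\nu^{-1/6}$. Set $\ell=k^{-4}$ and $\omega=1-\frac12\mu^2k^{-2}$, so that $\nu\ell$ is comparable to $k^{-10}$. Define a horizontal field $b$ on $\overline D$ by
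\[
b_+=\phi+k^{-2}\psi,\qquad b_-=\tfrac12k^{-2}\de_-^2\phi.
\]
Here $\psi$ is a fixed smooth function equal to $-\frac12(n_+/n_-)\de_-^2\phi$ on $\de D$, where $n$ is the unit normal. This choice ensures that $b\cdot n=b_+n_-+b_-n_+=0$ on $\de D$. Let
\[
Z=k^{-1}\sin(kx_3),\qquad v^0=\cT(Zb)=(Z'b,-Z\dv_hb),\qquad P=\omega k^{-2}\cos(kx_3)\dv_hb.
\]
Then $(Mv^0)_3=\de_3P$, and up to errors that are uniformly $O(k^{-4})$,
\[
(Mv^0)_+\simeq-\frac{\mu^2\phi}{2k^2}\cos(kx_3)\simeq\de_+P,\qquad(Mv^0)_-\simeq\frac{\de_-^2\phi}{k^2}\cos(kx_3)\simeq\de_-P.
\]
Thus $g=Mv^0-\nabla P$ satisfies $\|g\|\lesssim\ell$.

The side wall and the lids require cut-offs at different scales. With $d_D=\dist(\cdot,\de D)$ and $d_3=\min\{x_3,a-x_3\}$, set
\[
\widetilde b=\chi(k^3d_D)\,b,\qquad\widetilde Z=\chi(k^2d_3)\,Z,\qquad v=\cT(\widetilde Z\,\widetilde b)\in\cV,\qquad\widetilde g=M(v-v^0).
\]
In the side strip $\{d_D\le3k^{-3}\}$ we have $|b|\lesssim k^{-2}$ and $|b\cdot\nabla d_D|\lesssim d_D$, while all derivatives of $b$ are bounded. Hence, in this strip,
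\[
|\widetilde b|\lesssim k^{-2},\qquad|\dv_h\widetilde b|\lesssim1,\qquad|\nabla\widetilde b|\lesssim k,\qquad|\nabla\dv_h\widetilde b|\lesssim k^3.
\]
In the end strips $\{d_3\le3k^{-2}\}$ we have $|Z|\le d_3$, and hence
\[
|\widetilde Z|\lesssim k^{-2},\qquad|\widetilde Z'|\lesssim1,\qquad|\widetilde Z''|\lesssim k^2.
\]
Taking norms in $L^2(0,a)$ and $L^2(D)$, we find
\[
\|\nabla v\|^2\lesssim\|\widetilde Z''\|^2\|\widetilde b\|^2+\|\widetilde Z'\|^2\|\nabla\widetilde b\|^2+\|\widetilde Z\|^2\|\nabla\dv_h\widetilde b\|^2\lesssim k^2+1+k^{-2}k^3.
\]
Therefore $\nu\|\nabla v\|^2\lesssim\ell$. Also $\|v\|\gtrsim1$, because $v_+=\phi\cos(kx_3)+O(k^{-2})$ outside the strips.

It remains to estimate $\widetilde g$, which is supported in the strips. In the side strip, $|\widetilde g|\lesssim k^{-1}$. In the end strips, the components $+$ of $v$ and $v^0$ are $O(1)$, and $M$ multiplies them by $\omega-1=O(k^{-2})$. The other two components are themselves $O(k^{-2})$. Hence $|\widetilde g|\lesssim k^{-2}$ in the end strips. Altogether,
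\[
\|d\,\widetilde g\|^2\lesssim k^{-6}k^{-2}k^{-3}+k^{-4}k^{-4}k^{-2}\lesssim k^{-10}.
\]
Lemma \ref{lem:quasi} gives $\tau_\nu\gtrsim k^4\gtrsim\nu^{-2/3}$. This proves part (3) and completes the proof of Theorem \ref{thm:lower}.\qed

\end{document}
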